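\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\pa}{\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{theorem_a}{Theorem A}
\numberwithin{equation}{section}

\title[Optimal partitions for clamped plates]{Optimal partitions for clamped plates:\\ existence in every dimension and optimal regularity in the plane}
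\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fourth order optimal partition problem
\[
\inf\left\{\sum_{i=1}^k \Gamma(\omega_i):\ \omega_1,\dots,\omega_k\subset\Omega \text{ open and pairwise disjoint}\right\},
\]
where $\Omega\subset\R^N$ and $\Gamma(\cdot)$ is either the first eigenvalue or the buckling load of a clamped plate. We prove that the infimum is attained in every dimension $N\ge2$. The eigenfunctions of any optimal partition, extended by zero, belong to $C^{1,\alpha_N}(\overline\Omega)$, where $\alpha_N$ is the positive root of $\alpha^2+(N-2)\alpha=1$. In the plane this is $C^{1,1}$, the best possible regularity for segregated minimizers.

The proof rests on a competitor which cuts off the small components and enlarges the remaining one, together with two integral identities in cylindrical coordinates and a buckling inequality on the sphere.
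\end{abstract}

\maketitle

\section{Introduction}

This paper deals with existence and regularity in optimal partition problems of fourth order. Fix integers $N,k\ge2$ and a bounded domain $\Omega\subset\R^N$ with smooth boundary. Let $b$ be one of the two quadratic forms $b(v)=\int v^2$ and $b(v)=\int|\nabla v|^2$. For a nonempty open set $\omega\subset\Omega$ put
\[
\Gamma(\omega):=\min\left\{\int_\omega|\Delta v|^2:\ v\in H^2_0(\omega),\ b(v)=1\right\}.
\]
This is the first eigenvalue of the clamped plate $\omega$ for the first choice of $b$, and its buckling load for the second. Writing $\mathcal P(\Omega)$ for the set of $k$-tuples of pairwise disjoint nonempty open subsets of $\Omega$, we consider
\begin{equation}\label{eq:c}
c:=\inf\left\{\sum_{i=1}^k\Gamma(\omega_i):\ (\omega_1,\dots,\omega_k)\in\mathcal P(\Omega)\right\}.
\end{equation}
We ask whether $c$ is attained, and how smooth the eigenfunctions are across the interfaces.

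For membranes both questions have been answered. Quasi-open solutions were found in \cite{BBH}, and the following statement is due to \cite{CL,CTV,TT}.

\begin{theorem_a}
If $\Gamma$ is replaced by the first Dirichlet eigenvalue of the Laplacian, then \eqref{eq:c} has a solution. Its eigenfunctions, extended by zero, are Lipschitz continuous, and the interface is a $C^{1,\alpha}$ hypersurface outside a set of dimension at most $N-2$.
\end{theorem_a}

Existence and optimal regularity have since been obtained for higher eigenvalues \cite{RTT} and for fractional Laplacians of order less than two \cite{TZ}. For cells kept at a distance $r$ from each other, Soave, Tavares and Zilio \cite{STZ} proved Lipschitz bounds that are uniform in $r$. This theory relies on truncations, on the maximum principle, and on the monotonicity formulas of Almgren and of Alt, Caffarelli and Friedman.

These tools are not available for \eqref{eq:c}. To our knowledge, optimal partitions for operators of higher order have been constructed only under symmetry assumptions which make the problem one-dimensional, as in the work of Clapp, Fern\'andez and Salda\~na \cite{CFS}. More is known for a single plate with a volume constraint or penalization \cite{AB,GM,LN,St}. In the penalized problem one may replace the function by a biharmonic one in any ball, at a cost controlled by the volume of the ball. In a partition this replacement overlaps the other components, and removing them may cost as much as the whole energy in the ball.

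Let $\Sigma:=\{y\in\R^k: y_iy_j=0\text{ for } i\ne j\}$ be the union of the coordinate axes. The relaxed form of \eqref{eq:c} is
\begin{equation}\label{eq:ct}
\tilde c:=\inf\left\{\int_\Omega|\Delta u|^2:\ u\in H^2_0(\Omega;\R^k),\ u\in\Sigma \text{ a.e.},\ b(u_i)=1\ \forall i\right\}.
\end{equation}
Clearly $\tilde c\le c$, and $\tilde c$ is attained by the direct method. The natural cells of a minimizer are the sets $\{|u_i|+|\nabla u_i|>0\}$. To see that they are open one needs the continuity of $\nabla u$, which the Sobolev embedding does not give in any dimension $N\ge2$. Our main result provides it, with the exponent
\[
\alpha_N:=\frac{\sqrt{(N-2)^2+4}-(N-2)}{2},\qquad\text{so that}\quad \alpha_2=1,\quad \alpha_3=\frac{\sqrt5-1}{2},\quad \alpha_4=\sqrt2-1.
\]

\begin{theorem}\label{thm:main}
Every minimizer of \eqref{eq:ct} belongs to $C^{1,\alpha_N}(\overline\Omega)$. In particular, it belongs to $C^{1,1}(\overline\Omega)$ if $N=2$.
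\end{theorem}

\begin{corollary}\label{cor:main}
For every $N\ge2$ the infimum $c$ is attained, and $c=\tilde c$. If $u$ minimizes \eqref{eq:ct}, the open sets $\omega_i:=\{|u_i|+|\nabla u_i|>0\}$ form an optimal partition. Conversely, the first eigenfunctions of any optimal partition, extended by zero, belong to $C^{1,\alpha_N}(\overline\Omega)$.
\end{corollary}

Theorem \ref{thm:main} comes from a local estimate, which also covers the related problem of minimizing $\int|\Delta u|^2$ among maps into $\Sigma$ with given boundary data. Let $\Lambda\ge0$. We call $u\in H^2(U;\Sigma)$ a \emph{$\Lambda$-minimizer} in a bounded open set $U$ if
\begin{equation}\label{eq:min}
\int_U|\Delta u|^2\le\int_U|\Delta v|^2+\Lambda\sum_{i=1}^k\int_U\Big(|u_i^2-v_i^2|+\big||\nabla u_i|^2-|\nabla v_i|^2\big|\Big)
\end{equation}
for every $v\in H^2(U;\Sigma)$ such that $v-u$ has compact support in $U$.

\begin{theorem}\label{thm:local}
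There is $C=C(N,k,\Lambda)$ such that every $\Lambda$-minimizer in $B_1$ satisfies
\[
\|u\|_{C^{1,\alpha_N}(B_{1/2})}\le C\|u\|_{L^2(B_1)}.
\]
\end{theorem}

For $N=2$ this is optimal, since the map $u=((x_N^+)^2,(x_N^-)^2,0,\dots,0)$ is a $0$-minimizer and is not $C^2$. Indeed, any competitor satisfies $|\Delta v|^2=|\Delta\sum_iv_i|^2$ a.e., and $\sum_iu_i=x_N^2$ is biharmonic. For $N\ge3$ we do not claim that $\alpha_N$ is the best exponent; see Remark \ref{rem:open}.

\medskip

Our starting point is the main idea of \cite{STZ}. If one component is much larger than the others at some scale, the others can be cut off at a negligible cost, and the large one can be given the whole ball. Minimality then forces the large component to be almost unconstrained. In \cite{STZ} this is combined with the Caffarelli--Jerison--Kenig formula, but the competitor itself needs no maximum principle. We turn it into a linear estimate for $\Delta^2$ (Lemma \ref{lem:cut}). This estimate gives strong compactness, regularity near affine functions, and the biharmonicity of blow-ups with a single component.

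To deal with the scales at which several components are comparable we use radial variations. The resulting identity is of Weiss type. Versions of it are due to Chang, Wang and Yang \cite{CWY} for homogeneity $0$, to D\'avila, Dupaigne, Wang and Wei \cite{DDWW} for negative homogeneities, and to Dipierro, Karakhanyan and Valdinoci \cite{DKV} for homogeneity $2$ in the plane (see also \cite{LN}). We use it for all homogeneities up to $1+\alpha_N$, and it yields homogeneous blow-downs. An inequality on the sphere shows that these have only one component.

\subsection*{Notation and structure of the paper}
We write $B_r=B_r(0)$ and $\Sph=\pa B_1$, and $e_1,\dots,e_k$ is the canonical basis of $\R^k$. We set
\[
\|f\|_r:=\Big(\frac1{|B_r|}\int_{B_r}|f|^2\Big)^{1/2},\qquad S(r):=\|u\|_r,\qquad E(r):=\min_{j,\ell}\|u-\ell e_j\|_r,\qquad \hat u^j:=u-u_je_j,
\]
where $\ell$ ranges over the real affine functions. If $u$ is a $\Lambda$-minimizer and $a,r>0$, then $au(x_0+r\,\cdot)$ is a $\Lambda\max\{r^2,r^4\}$-minimizer; we use this without further mention.

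Section \ref{sec:pre} contains the consequences of the competitor, the integral identities and the spherical inequality. The theorems and the corollary are proved in Section \ref{sec:main}.

\section{Preliminary results}\label{sec:pre}

We fix $\Lambda_0=\Lambda_0(N)\in(0,1]$ such that
\begin{equation}\label{eq:L0}
\Lambda_0\|\varphi\|_{H^1}^2\le\tfrac12\|\Delta\varphi\|_{L^2}^2\qquad\text{for all }\varphi\in H^2_0(B_1).
\end{equation}

\subsection{Cutting the small components and enlarging the large one}
We begin with an energy estimate for each single component.

\begin{lemma}\label{lem:energy}
Let $u$ be a $\Lambda$-minimizer in $B_R$, with $\Lambda\le1$, and let $\rho<R$. Then, for every $i$,
\[
\|u_i\|_{H^2(B_\rho)}\le C(N,\rho,R)\|u_i\|_{L^2(B_R)}.
\]
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(B_R;[0,1])$ be equal to $1$ in $B_{(\rho+R)/2}$. Replacing $u_i$ by $(1+s\zeta^4)u_i$ in \eqref{eq:min} and letting $s\to0^\pm$, we get
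\[
\Big|\int\Delta u_i\,\Delta(\zeta^4u_i)\Big|\le\Lambda\int\big(\zeta^4u_i^2+|\nabla u_i||\nabla(\zeta^4u_i)|\big).
\]
Put $X=\int\zeta^4|\Delta u_i|^2$, $Y=\int\zeta^2|\nabla u_i|^2$ and $Z=\int_{B_R}u_i^2$. By Young's inequality the last estimate gives $X\le C(Y+Z)$. An integration by parts gives $Y\le\sqrt{XZ}+CZ$. Hence $X\le CZ$, and we conclude by the interior $H^2$ estimate for the Laplacian.
\end{proof}

The next lemma is the fourth order form of the comparison argument in \cite[Section 3]{STZ}.

\begin{lemma}\label{lem:cut}
Let $u$ be a $\Lambda$-minimizer in $B_4$, with $\Lambda\le\Lambda_0$. Fix $j$, and let $h$ be the biharmonic function in $B_1$ with $h-u_j\in H^2_0(B_1)$. Then
\begin{equation}\label{eq:cut}
\|u-he_j\|_{H^2(B_1)}\le C\big(\|\hat u^j\|_4+\Lambda\|u\|_4\big).
\end{equation}
Moreover, for every polynomial $p$ of degree at most $2$,
\begin{equation}\label{eq:cacc}
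\|D^2(u-pe_j)\|_{1/2}\le C\big(\|u-pe_j\|_4+\Lambda\|u\|_4\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi=h-u_j$, extended by zero. Let $\eta$ be smooth, with $\eta=0$ in $B_1$ and $\eta=1$ outside $B_2$. Set $v_j=u_j+\varphi$ and $v_i=\eta u_i$ for $i\ne j$. Then $v$ takes values in $\Sigma$. The energy of the $j$-th component decreases by exactly $\|\Delta\varphi\|^2_{L^2}$, so \eqref{eq:min} gives
\[
\|\Delta\varphi\|_{L^2}^2\le C\|\hat u^j\|^2_{H^2(B_2)}+2\Lambda\|u_j\|_{H^1(B_1)}\|\varphi\|_{H^1}+\Lambda\|\varphi\|_{H^1}^2.
\]
Since $\|\varphi\|_{H^2}\le C\|\Delta\varphi\|_{L^2}$, estimate \eqref{eq:cut} follows from \eqref{eq:L0} and Lemma \ref{lem:energy}. The function $h-p$ is biharmonic, so
\[
\|D^2(h-p)\|_{1/2}\le C\|h-p\|_1\le C\big(\|u_j-p\|_1+\|u_j-h\|_1\big).
\]
As $|\hat u^j|\le|u-pe_j|$, this and \eqref{eq:cut} give \eqref{eq:cacc}.
\end{proof}

\begin{lemma}[Compactness]\label{lem:comp}
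Let $u^n$ be $\Lambda_n$-minimizers in $U$, bounded in $L^2(U)$, with $\Lambda_n\to0$. Then a subsequence converges strongly in $H^2_\loc(U)$ to a map $u$ with values in $\Sigma$. If $u$ has only one nonzero component, then $u$ is biharmonic.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:energy} we may assume that $u^n\to u$ weakly in $H^2_\loc$, strongly in $H^1_\loc$ and a.e. In particular $u\in\Sigma$ a.e.

Let $B$ be a ball of radius $r\le 1$ with $4B\Subset U$. The sets $\{u_i\ne0\}$ are disjoint. Hence there is $j$ such that each $u_i$ with $i\ne j$ vanishes on at least half of $4B$, and then $\nabla u_i$ and $D^2u_i$ vanish a.e.\ on the same set. Let $p$ be the polynomial of degree at most $2$ such that $u_j-p$ and its derivatives up to order $2$ have zero mean in $4B$. We apply the Poincar\'e inequality twice to each component of $u-pe_j$, and obtain
\[
r^{-4}\int_{4B}|u-pe_j|^2\le C\int_{4B}|D^2(u-pe_j)|^2\le C\int_{4B}|D^2u-(D^2u)_{4B}|^2,
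\]
where $(\cdot)_{4B}$ denotes the mean. In the last step we used that $\int_{4B}|f|^2\le3\int_{4B}|f-(f)_{4B}|^2$ if $f$ vanishes on half of $4B$. By weak convergence and \eqref{eq:cacc},
\[
\limsup_n\int_{\frac12B}|D^2(u^n-u)|^2\le\limsup_n\int_{\frac12B}|D^2(u^n-pe_j)|^2\le C\int_{4B}|D^2u-(D^2u)_{4B}|^2.
\]
Cover a given compact set by finitely many balls $\frac12B$ of the same radius, such that the balls $4B$ have bounded overlap. The sum of the right hand sides tends to $0$ with $r$, by the continuity of translations in $L^2$. Thus the convergence is strong.

Finally, if $\hat u^j\equiv0$, then \eqref{eq:cut} shows that $u_j$ is locally a limit of biharmonic functions.
\end{proof}

\begin{lemma}[Regularity near affine functions]\label{lem:flat}
For every $d\in(1,2)$ there are $\eps_0,\Lambda_1,C>0$ with the following property. If $u$ is a $\Lambda$-minimizer in $B_1$ with $\Lambda\le\Lambda_1$ and $E(1)\le\eps_0S(1)$, then
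\[
E(r)\le Cr^dS(1)\qquad\text{for all }r\in(0,1].
\]
\end{lemma}

\begin{proof}
Let $\ell\not\equiv0$ be affine, and put
\[
a=\|\ell\|_1,\qquad\delta=\|u-\ell e_j\|_1,\qquad m=\delta+M\Lambda a.
\]
Assume that $\Lambda\le\Lambda_0$ and $m\le\eps a$. The constants $M\ge1$ and $\eps\in(0,1)$ are chosen below.

At a.e.\ point where $\hat u^j\ne0$ we have $u_j=0$, so either $|\ell|\le\sqrt\eps a$ or $|u_j-\ell|>\sqrt\eps a$. Therefore $|\{\hat u^j\ne0\}\cap B_1|\le C\sqrt\eps$. By the inequalities of H\"older and Sobolev and Lemma \ref{lem:energy}, we get $\|\hat u^j\|_{1/2}\le C\eps^\gamma\delta$ for some $\gamma=\gamma(N)>0$. Lemma \ref{lem:cut} now gives a biharmonic function $h$ in $B_{1/8}$ with
\[
\|u-he_j\|_{1/8}\le C(\eps^\gamma\delta+\Lambda a),\qquad\text{and hence}\qquad\|h-\ell\|_{1/8}\le C(\delta+\Lambda a).
\]
Let $\ell'$ be the first order Taylor polynomial of $h$ at $0$. By the interior estimates for $h-\ell$ we have, for $\vartheta\le1/16$,
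\[
\|\ell'-\ell\|_1\le Cm,\qquad \delta':=\|u-\ell'e_j\|_\vartheta\le C\big(\vartheta^2+\vartheta^{-N/2}\eps^\gamma\big)\delta+C\vartheta^{-N/2}\Lambda a.
\]

Fix $\vartheta$ such that $(2C+4)\vartheta^2\le\vartheta^d$ and $2\vartheta^{d-1}\le1$. Then fix $\eps$ such that $2C\vartheta^{-N/2}\eps^\gamma\le\vartheta^d$ and $2C\eps\le1$, and take $M\ge2C\vartheta^{-d-N/2}$. Since $\vartheta\|\ell'\|_1\le\|\ell'\|_\vartheta\le\|\ell'\|_1$, the number $a':=\|\ell'\|_\vartheta$ satisfies $\vartheta a/2\le a'\le2a$. It follows that
\[
m':=\delta'+M\Lambda\vartheta^2a'\le\vartheta^dm\le\eps a'.
\]
As $u(\vartheta\,\cdot)$ is a $\Lambda\vartheta^2$-minimizer, we can iterate. We obtain $E(\vartheta^n)\le\vartheta^{nd}m$ for all $n$.

To start the iteration we may assume $S(1)>0$, and we choose $j,\ell$ attaining $E(1)$. If $\eps_0$ and $\Lambda_1$ are small, then $m\le\eps a\le2S(1)$. The lemma follows.
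\end{proof}

\subsection{Two identities in cylindrical coordinates}
Let
\[
\sigma_N:=\sqrt{1+\tfrac{(N-2)^2}4},\qquad\sigma\in[0,\sigma_N],\qquad d:=\sigma+2-\tfrac N2\in\big[2-\tfrac N2,\,1+\alpha_N\big].
\]
To a map $u$ we associate
\begin{equation}\label{eq:w}
w(t,\theta):=e^{-dt}u(e^t\theta),\qquad [w]_\tau:=\|w\|_{H^2((\tau-2,\tau)\times\Sph)}.
\end{equation}
Put $A=-\Delta_\theta+(N-2)^2/4$. In polar coordinates $\Delta^2u=|x|^{d-4}\cL w$, where
\begin{align*}
\cL&=\big((\pa_t+\sigma-1)^2-A\big)\big((\pa_t+\sigma+1)^2-A\big)\\
&=P-4\sigma K\pa_t-G\pa_t^2+4\sigma\pa_t^3+\pa_t^4.
\end{align*}
Here $P$, $K$ and $G$ are the operators on $\Sph$ given by
\[
P=(\Delta_\theta+\beta_1)(\Delta_\theta+\beta_2),\qquad K=-\Delta_\theta+\sigma_N^2-\sigma^2,\qquad G=2K-4\sigma^2,
\]
with $\beta_1=d(d+N-2)$ and $\beta_2=(d-2)(d+N-4)$. We write $P[\cdot]$, $K[\cdot]$, $G[\cdot]$ for their quadratic forms, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\Sph)$. For vector valued functions we sum over the components. Since $\sigma\le\sigma_N$, we have $K\ge0$, and thus
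\[
\cD:=K[w_t]+\|w_{tt}\|^2\ge0.
\]
For $\chi\in C_c^\infty(\R)$ define
\begin{align*}
\cO(w,\chi):=\int_\R\Big\{&\chi\big(P[w]+G[w_t]+\|w_{tt}\|^2\big)+\chi'\big(2\sigma K[w]+6\sigma\|w_t\|^2\big)\\
&-\chi''\big(\tfrac12G[w]+2\|w_t\|^2\big)+\big(\tfrac12\chi^{(4)}-2\sigma\chi'''\big)\|w\|^2\Big\}\,dt,\\
\cI(w,\chi):=\int_\R\Big\{&-4\sigma\chi\cD-\tfrac12\chi'\big(P[w]-G[w_t]-3\|w_{tt}\|^2\big)+\big(2\sigma\chi''-\tfrac12\chi'''\big)\|w_t\|^2\Big\}\,dt.
\end{align*}
Both expressions are continuous with respect to $w\in H^2_\loc$. For smooth $w$,
\begin{equation}\label{eq:parts}
\cO(w,\chi)=\int_\R\chi\langle\cL w,w\rangle\,dt,\qquad\cI(w,\chi)=\int_\R\chi\langle\cL w,w_t\rangle\,dt.
\end{equation}
To check this, integrate by parts, using for $f=w_i$ and $f=\pa_tw_i$ the identities
\[
ff''=\tfrac12(f^2)''-f'^2,\qquad ff'''=\tfrac12(f^2)'''-\tfrac32(f'^2)',\qquad ff^{(4)}=\tfrac12(f^2)^{(4)}-2(f'^2)''+f''^2.
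\]

\begin{lemma}\label{lem:id}
Let $u$ be a $\Lambda$-minimizer in $B_1$, and let $\sigma\in[0,\sigma_N]$, $\tau\le0$ and $\chi\in C_c^\infty(\tau-2,\tau)$. Then, with $C=C(N,k)$,
\begin{equation}\label{eq:id}
\sum_i|\cO(w_i,\chi)|+|\cI(w,\chi)|\le C\Lambda e^{2\tau}\,\|\chi\|_{C^4}[w]_\tau^2.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $\tau=0$. Let $\tilde\chi=e^{-2\sigma t}\chi$. We consider two families of variations. In the first, a single component $w_i$ is replaced by $(1+s\tilde\chi)w_i$. In the second, $w$ is replaced by $w(t+s\tilde\chi(t),\theta)$. For small $|s|$ the corresponding maps $u^s$ are admissible in \eqref{eq:min}, and the last term of \eqref{eq:min} is at most $C\Lambda|s|\|\chi\|_{C^1}[w]_0^2$.

The energy of $u^s$ in $B_1\setminus B_{e^{-2}}$ is the integral of a quadratic form in $(w,Dw,D^2w)$ whose coefficients are smooth in $s$. For the second family this is seen after the change of variable $t+s\tilde\chi(t)\mapsto t$. Its derivative at $s=0$ is therefore a continuous quadratic form on $H^2$. Since $2d-4+N=2\sigma$, formula \eqref{eq:parts} shows that for smooth $w$ this derivative equals $2\cO(w_i,\chi)$ for the first family and $2\cI(w,\chi)$ for the second. By density the same holds for every $w\in H^2$. We conclude by letting $s\to0^\pm$ in \eqref{eq:min}.
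\end{proof}

\subsection{An inequality on the sphere}
For functions supported in a hemisphere, inequalities of the following kind are used in the study of biharmonic functions in convex domains; see \cite{MM}. We need them under an assumption on the measure of the support only. As in Payne \cite{Pa}, we apply a membrane inequality to first derivatives.

\begin{lemma}\label{lem:sphere}
Let $f\in H^2(\Sph)$ vanish on at least half of $\Sph$, and let $2-N/2\le d<2$. Then
\[
P[f]\ge2(2-d)(N+d-2)\|f\|^2.
\]
In particular $P[f]>0$ unless $f\equiv0$.
\end{lemma}

\begin{proof}
By spherical symmetrization \cite{Sp}, every $g\in H^1(\Sph)$ which vanishes on at least half of $\Sph$ satisfies
\begin{equation}\label{eq:FK}
\|\nabla_\theta g\|^2\ge(N-1)\|g\|^2.
\end{equation}
The map $F=2f\theta+\nabla_\theta f\in H^1(\Sph;\R^N)$ vanishes a.e.\ in $\{f=0\}$, and $\|F\|^2=4\|f\|^2+\|\nabla_\theta f\|^2$. Its derivative along a tangent vector $X$ is $(Xf)\theta+(\nabla_\theta^2f+2f\,\mathrm{Id})X$. Bochner's formula gives $\|\nabla_\theta^2f\|^2=\|\Delta_\theta f\|^2-(N-2)\|\nabla_\theta f\|^2$, and so
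\[
\|\nabla_\theta F\|^2=\|\Delta_\theta f\|^2-(N+1)\|\nabla_\theta f\|^2+4(N-1)\|f\|^2.
\]
Applying \eqref{eq:FK} to the Cartesian components of $F$, we obtain the buckling inequality
\[
\|\Delta_\theta f\|^2\ge2N\|\nabla_\theta f\|^2.
\]
Now $2N-\beta_1-\beta_2=2(2-d)(N+d-2)>0$. Using \eqref{eq:FK} for $f$, we find
\begin{align*}
P[f]&=\|\Delta_\theta f\|^2-(\beta_1+\beta_2)\|\nabla_\theta f\|^2+\beta_1\beta_2\|f\|^2\\
&\ge(2-d)(N+d-2)\big(2(N-1)-d(d+N-4)\big)\|f\|^2.
\end{align*}
Finally, $d(d+N-4)$ is increasing for $d\ge2-N/2$, so it is at most $2(N-2)$.
\end{proof}

\section{Uniform bounds}\label{sec:main}

In this section $\bar d$ denotes an exponent such that
\[
1<\bar d<2\qquad\text{and}\qquad\bar d\le1+\alpha_N.
\]
For $N\ge3$ we may take $\bar d=1+\alpha_N$. For $N=2$ every $\bar d\in(1,2)$ is allowed, and the endpoint will require a further argument.

We call a family $\cF\subset H^2_\loc(\R^N;\Sigma)$ \emph{stationary} if it has the following properties.
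\begin{itemize}
\item[(F1)] If $u\in\cF$ and $a,\rho>0$, then $au(\rho\,\cdot)\in\cF$.
\item[(F2)] Every sequence in $\cF$ which is bounded in $L^2_\loc$ has a subsequence converging in $H^2_\loc$ to an element of $\cF$.
\item[(F3)] Every $u\in\cF$ satisfies $\|u\|_{H^2(B_1)}\le C\|u\|_2$, with a fixed $C$. Moreover $\cO(w_i,\chi)=\cI(w,\chi)=0$ for all $i$, all $\sigma\in[0,\sigma_N]$ and all $\chi\in C_c^\infty(\R)$.
\end{itemize}
Let $\cG$ be the set of all limits in $H^2_\loc(\R^N)$ of $\Lambda_n$-minimizers in $B_{R_n}$, with $\Lambda_n\to0$ and $R_n\to\infty$. By Lemmas \ref{lem:energy}, \ref{lem:comp} and \ref{lem:id} and a diagonal argument, $\cG$ is stationary.

\begin{lemma}\label{lem:down}
Let $\cF$ be stationary, and let $u\in\cF$ satisfy $D^2u\not\equiv0$ and $S(R)=O(R^{\bar d})$ as $R\to\infty$. Then there are $R_n\to\infty$ such that $u(R_n\cdot)/S(R_n)$ converges in $H^2_\loc$ to a map $v\in\cF$ which is homogeneous of degree less than $2$. The map $v$ has exactly one nonzero component, and this component is nonzero on more than half of $\Sph$.
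\end{lemma}

\begin{proof}
After a dilation we may assume $S(1)>0$. Let
\[
d:=\limsup_{R\to\infty}\frac{\log S(R)}{\log R}\le\bar d.
\]
By (F3), $\int_{B_R}|D^2u|^2\le CR^{N-4}S(2R)^2$. Hence $d\ge2-N/2$, and $d$ corresponds to some $\sigma\in[0,\sigma_N]$. We call \emph{blow-down} any limit of maps $a_nu(R_n\cdot)$ with $a_n>0$ and $R_n\to\infty$. Rescalings of blow-downs, and their limits, are again blow-downs.

\emph{Step 1) Choice of the radii.} We use P\'olya peaks \cite{Ed}. The function $\phi(t)=\log S(e^t)-dt$ satisfies $\limsup_{t\to\infty}\phi(t)/t=0$. Given $\eps>0$, the function $\phi(t)+\eps t$ is unbounded above. So there is $T>1/\eps$ such that its maximum over $[0,T]$ is attained at $T$. Then $\phi(t)-\eps|t-T|$ attains its maximum over $[0,\infty)$ at some $t_\eps\ge T$, and
\[
\phi(t)\le\phi(t_\eps)+\eps|t-t_\eps|\qquad\text{for all }t\ge0.
\]
By (F2), along a sequence $\eps\to0$ the maps $u(e^{t_\eps}\cdot)/S(e^{t_\eps})$ converge to a blow-down $\bar u$. The function $g(t):=e^{-2dt}\|\bar u\|^2_{e^t}$ satisfies $g\le g(0)=1$ on $\R$.

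\emph{Step 2) Homogeneity.} Let $w$ be associated with $\bar u$ by \eqref{eq:w}. By (F3), $[w]_\tau^2\le Cg(\tau+1)$. Take $\chi\ge0$ equal to $1$ on $[-T,T]$ and supported in $(-T-1,T+1)$, with derivatives bounded independently of $T$. If $\sigma>0$, the identity $\cI(w,\chi)=0$ gives
\[
\int_{-T}^T\cD\,dt\le C\big(g(T+2)+g(-T+1)\big).
\]
If $\sigma=0$, the same bound follows from $\cO(w,\chi)=0$, because in this case $P=(A-1)^2\ge0$ and $G=2K$.

If $g(t)\to0$ as $|t|\to\infty$, then $\cD\equiv0$. Otherwise $\int_\R\cD<\infty$, and there are $t_n$ with $|t_n|\to\infty$ and $\inf_ng(t_n)>0$. We then replace $\bar u$ by a limit of $e^{-dt_n}\bar u(e^{t_n}\cdot)$. In both cases we obtain a nonzero blow-down $v$ with $\cD\equiv0$ and $\sup_\tau[w]_\tau<\infty$. Thus $w$ is affine in $t$ and bounded, so it does not depend on $t$. This means that $v$ is homogeneous of degree $d$. We normalize it by $\|v\|_1=1$.

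\emph{Step 3) The components.} The identities $\cO(w_i,\chi)=0$ now reduce to $P[w_i]=0$. By Lemma \ref{lem:sphere}, each nonzero $w_i$ is nonzero on more than half of $\Sph$. Since $v$ takes values in $\Sigma$, there is only one such component.
\end{proof}

\begin{proposition}[Liouville theorem]\label{prop:liou}
If $u\in\cG$ and $S(R)=O(R^{\bar d})$ as $R\to\infty$, then $u=\ell e_j$ for some $j$ and some affine function $\ell$.
\end{proposition}

\begin{proof}
An affine map into $\Sigma$ has at most one nonzero component. So suppose by contradiction that $D^2u\not\equiv0$, and let $v$ and $R_n$ be given by Lemma \ref{lem:down}. By Lemma \ref{lem:comp}, $v$ is biharmonic in $\R^N$. Being smooth and homogeneous of degree less than $2$, it is affine. Thus $E(R_n)=o(S(R_n))$.

Fix $d'\in(\bar d,2)$. For large $n$ we apply Lemma \ref{lem:flat}, with exponent $d'$, to the minimizers which approximate $u(R_n\cdot)$. For each fixed $r$ we get
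\[
E(r)\le C(r/R_n)^{d'}S(R_n)\to0.
\]
Hence $u$ is affine, a contradiction.
\end{proof}

\begin{proposition}\label{prop:holder}
Every $\Lambda$-minimizer in $B_1$ satisfies $\|u\|_{C^{1,\bar d-1}(B_{1/2})}\le C\|u\|_{L^2(B_1)}$, with $C=C(N,k,\Lambda,\bar d)$.
\end{proposition}

\begin{proof}
Let $\eps_0,\Lambda_1$ be given by Lemma \ref{lem:flat} for the exponent $\bar d$. We use Campanato's characterization of H\"older spaces. After a translation and a dilation, it suffices to prove that
\[
E(r)\le Cr^{\bar d}\quad\text{for }r\in(0,1],\qquad\text{whenever }\Lambda\le\Lambda_1\text{ and }S(1)\le1.
\]
Let $\rho$ be the largest $r\in(0,1]$ such that $E(r)\le\eps_0S(r)$, and let $\rho=0$ if there is none. We claim that
\begin{equation}\label{eq:claim}
S(r)\le Cr^{\bar d}\qquad\text{for }\rho<r\le1.
\end{equation}
If not, there are such minimizers $u^n$ and radii $r_n>\rho_n$ with $r_n^{-\bar d}S_n(r_n)\to\infty$. Increasing $r_n$, we may assume that it maximizes $r^{-\bar d}S_n(r)$ over $[r_n,1]$. Since $S_n(r)\le r^{-N/2}$, we have $r_n\to0$. By Lemma \ref{lem:comp}, a subsequence of $u^n(r_n\cdot)/S_n(r_n)$ converges to an element of $\cG$ with $S(R)\le R^{\bar d}$ for $R\ge1$. Proposition \ref{prop:liou} gives $E_n(r_n)=o(S_n(r_n))$, which contradicts $r_n>\rho_n$.

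As $E\le S$, estimate \eqref{eq:claim} settles the radii $r>\rho$. If $\rho>0$, then $S(\rho)\le C\rho^{\bar d}$, and Lemma \ref{lem:flat} gives $E(r)\le C(r/\rho)^{\bar d}S(\rho)\le Cr^{\bar d}$ for $r\le\rho$.
\end{proof}

This proves Theorem \ref{thm:local} for $N\ge3$. In the plane we reach the endpoint by the next lemma, which is stated so that it applies also at points of $\pa\Omega$.

\begin{lemma}\label{lem:plane}
Let $N=2$, $u\in H^2(B_1;\R^k)$ and $w(t,\theta)=e^{-2t}u(e^t\theta)$. Assume that:
\begin{itemize}
\item[(i)] for every $\eps>0$ there is $M_\eps$ such that $[w]_\tau\le M_\eps e^{\eps|\tau|}$ for all $\tau\le0$;
\item[(ii)] the conclusion of Lemma \ref{lem:id} holds for $u$, with $Me^\tau$ in place of $C\Lambda e^{2\tau}$;
\item[(iii)] for every $r\in(0,1)$, each component of $u$ vanishes in a neighborhood of some point of $\pa B_r$.
\end{itemize}
Then $S(r)\le Cr^2$ for all $r\in(0,1]$, where $C$ depends only on $M$ and $M_{1/4}$.
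\end{lemma}

\begin{proof}
Here $\sigma_2=1$, and $w$ corresponds to $\sigma=1$. Unless otherwise stated, $K$, $G$ and $\cD$ refer to this value, so that $K[f]=\|\pa_\theta f\|^2$. By (iii) and the Poincar\'e inequality on the circle,
\begin{equation}\label{eq:poin}
\|w\|^2\le4K[w],\qquad\|w_t\|^2\le4K[w_t]\le4\cD\qquad\text{for a.e. }t<0.
\end{equation}
The function associated with $\sigma\in[1/2,1]$ is $w^\sigma=e^{(1-\sigma)t}w$. Let $\chi\in C_c^\infty(-\infty,0)$, and suppose that $\chi$ and its first four derivatives are bounded by $C(1+|t|)$. By (i), (ii) and a partition of unity,
\begin{equation}\label{eq:err}
|\cO(w^\sigma,\chi)|+|\cI(w^\sigma,\chi)|\le C\sum_{n\ge0}(1+n)e^{-n}e^{n/2}\le C,
\end{equation}
where $\cO$ and $\cI$ are taken with parameter $\sigma$.

\emph{Step 1) $\cD$ is integrable.} Let $\sigma<1$. By (i), $[w^\sigma]_\tau\to0$ as $\tau\to-\infty$. In \eqref{eq:err} take $\chi\ge0$ equal to $1$ on $[-L,-1]$ and supported in $(-L-1,0)$. Letting $L\to\infty$ in the bound for $\cI$, we get
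\[
\int_{-\infty}^{-1}\big(\|\pa_\theta w^\sigma_t\|^2+\|w^\sigma_{tt}\|^2\big)\,dt\le C,
\]
with $C$ independent of $\sigma$. As $\sigma\to1$, Fatou's lemma yields
\begin{equation}\label{eq:D}
\int_{-\infty}^{-1}\cD\,dt\le C.
\end{equation}
The function $y(t):=K[w]^{1/2}$ satisfies $|y'|^2\le\cD$. Hence its oscillation on any interval of length $2$ in $(-\infty,-1)$ is at most $C$, and $y(t)^2=o(|t|)$ as $t\to-\infty$.

\emph{Step 2) $y$ is bounded.} We eliminate $P[w]$ between the two identities. For $\sigma=1$,
\begin{equation}\label{eq:comb}
\cO(w,\chi')+2\cI(w,\chi)=\int_\R\big(-8\chi\cD+2\chi''y^2+\mathcal R_1+\mathcal R_2\big)\,dt,
\end{equation}
where
\begin{align*}
\mathcal R_1&=\chi'\big(2G[w_t]+4\|w_{tt}\|^2\big)+(10\chi''-3\chi''')\|w_t\|^2,\\
\mathcal R_2&=-\tfrac12\chi'''G[w]+\big(\tfrac12\chi^{(5)}-2\chi^{(4)}\big)\|w\|^2.
\end{align*}
Fix $\varphi\in C_c^\infty(0,2)$ with $\varphi\ge0$ and $\int\varphi=1$. For $\tau\le-5$ define $\chi_\tau$ by
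\[
\chi_\tau=0\quad\text{on }[-1,\infty),\qquad\chi_\tau''(t)=\varphi(t+3)-\varphi(t-\tau).
\]
Then $0\le\chi_\tau(t)\le|t|$, the function $\chi_\tau$ is constant for $t\le\tau$, and its derivatives are bounded independently of $\tau$. Let $\zeta\ge0$ be smooth, with $\zeta=0$ on $(-\infty,-2]$ and $\zeta=1$ on $[-1,\infty)$. We use \eqref{eq:comb} with $\chi(t)=\chi_\tau(t)\zeta(t/L)$ and $L>|\tau|$. The left hand side is bounded by \eqref{eq:err}, and $-8\chi\cD\le0$. We estimate the other terms by means of \eqref{eq:poin} and \eqref{eq:D}.
\begin{itemize}
\item We have $\int|\mathcal R_1|\le C\int_{-\infty}^{-1}\cD\le C$.
\item The integral of $|2\chi''y^2+\mathcal R_2|$ over $(-3,-1)$ is at most $C$, by (i).
\item Its integral over $(-2L,-L)$ is at most $C|\tau|L^{-2}\int_{-2L}^{-L}y^2$. This tends to $0$ as $L\to\infty$, by Step 1.
\item On $(\tau,\tau+2)$ we integrate $\mathcal R_2$ by parts once. With $m=\max_{[\tau,\tau+2]}y$, this gives
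\[
\Big|\int_\tau^{\tau+2}\mathcal R_2\,dt\Big|\le C\int_\tau^{\tau+2}y\,\cD^{1/2}\,dt\le Cm.
\]
\end{itemize}
Elsewhere $\chi''$ and $\mathcal R_2$ vanish. Letting $L\to\infty$, we conclude that
\[
2\int\varphi(t-\tau)\,y(t)^2\,dt\le C(1+m).
\]
Since $y\ge m-C$ on $[\tau,\tau+2]$, it follows that $m\le C$.

By \eqref{eq:poin}, $\|w\|$ is therefore bounded for $t\le-3$. Together with (i) on $(-3,0)$, this gives $S(r)\le Cr^2$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:local}]
Let $N=2$. By scaling and covering, we may assume that $u$ is a $\Lambda$-minimizer in $B_4$ with $\Lambda\le\Lambda_0$ and $\|u\|_4\le1$. We have to bound $D^2u$ in $B_{1/2}$. By Proposition \ref{prop:holder}, $\|u\|_{C^{1,\alpha}(B_3)}\le C_\alpha$ for every $\alpha<1$.

The sets $\omega_i=\{|u_i|+|\nabla u_i|>0\}$ are open. They are pairwise disjoint: $u_i\ne0$ a.e.\ in $\omega_i$, so the other components vanish identically there. Let
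\[
\cZ:=\bigcup_{i\ne j}\big(\overline{\omega_i}\cap\overline{\omega_j}\big).
\]
This set meets no $\omega_i$. Hence $u=0$ and $\nabla u=0$ on $\cZ$, and $D^2u=0$ a.e.\ on $\cZ$.

Let $z\in\cZ\cap B_1$. We check the assumptions of Lemma \ref{lem:plane} for $u(z+\cdot)$. Assumption (i) follows from the $C^{1,\alpha}$ bounds and Lemma \ref{lem:energy}, and (ii) is Lemma \ref{lem:id}. For (iii), suppose that $\omega_i$ does not meet $\pa B_r(z)$. Then $u_i\in H^2_0(B_r(z))$, and we may replace $u_i$ by $0$ in this ball. By \eqref{eq:min} and \eqref{eq:L0} we get $u_i\equiv0$ in $B_r(z)$, so $z\notin\overline{\omega_i}$. Thus every circle $\pa B_r(z)$ meets at least two of the sets $\omega_i$, which gives (iii). We conclude that
\begin{equation}\label{eq:quad}
\|u(z+\cdot)\|_r\le Cr^2\qquad\text{for }z\in\cZ\cap B_1,\ r\le1.
\end{equation}

Now let $x\in B_{1/2}\setminus\cZ$ and $\delta=\min\{\dist(x,\cZ),1/4\}$. By \eqref{eq:quad}, $\|u(x+\cdot)\|_\delta\le C\delta^2$. Given $\varphi\in C_c^\infty(B_\delta(x))$, the compact sets $\overline{\omega_j}\cap\supp\varphi$ are pairwise disjoint. Let $\psi$ be smooth, equal to $1$ near the $i$-th of them and to $0$ near the others. Replacing $u_i$ by $u_i+s\psi\varphi$ in \eqref{eq:min} and letting $s\to0^\pm$, we obtain
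\[
\Big|\int\Delta u_i\Delta\varphi\Big|\le\Lambda\int\big(|u_i||\varphi|+|\nabla u_i||\nabla\varphi|\big)\le C\|\varphi\|_{W^{1,1}}.
\]
Hence $\Delta^2u_i=f+\operatorname{div}F$ in $B_\delta(x)$, with $|f|+|F|\le C$. The interior $W^{3,q}$ estimate for the bi-Laplacian, with $q>2$, gives
\[
|D^2u_i(x)|\le C\big(\delta^{-2}\|u(x+\cdot)\|_\delta+\delta\big)\le C.
\]
Thus $|D^2u|\le C$ a.e.\ in $B_{1/2}$. As $u\in H^2$, the theorem is proved.
\end{proof}

We turn to the eigenvalue problem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u$ be a minimizer of \eqref{eq:ct}, extended by zero outside $\Omega$.

\emph{Step 1) Inequality \eqref{eq:min} holds with $U=\Omega$ and $\Lambda=2\tilde c$, for all $v\in H^2_0(\Omega;\Sigma)$.} Let $\delta_i=|b(v_i)-1|$. It suffices to show that $\tilde c\le\int|\Delta v|^2+2\tilde c\sum_i\delta_i$. This is obvious if $\int|\Delta v|^2\ge\tilde c$, or if $\delta_i\ge1/2$ for some $i$. Otherwise
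\[
\tilde c\le\sum_i\frac{\int|\Delta v_i|^2}{b(v_i)}\le\sum_i(1+2\delta_i)\int|\Delta v_i|^2\le\int|\Delta v|^2+2\tilde c\sum_i\delta_i.
\]
In particular, Theorem \ref{thm:local} applies in balls contained in $\Omega$. Lemma \ref{lem:energy} applies in all balls, since its competitors belong to $H^2_0(\Omega)$.

\emph{Step 2) The identities at the boundary.} Given a point of $\pa\Omega$, choose coordinates in which it is the origin and the inner normal is the direction of $x_N$. Let $\Psi$ be a local diffeomorphism, with $\Psi(0)=0$ and $D\Psi(0)=\mathrm{Id}$, which maps $\{x_N>0\}$ onto $\Omega$ near $0$. Its domain and its norms can be chosen uniformly along $\pa\Omega$.

Let $\tilde u=u\circ\Psi$. The two variations in the proof of Lemma \ref{lem:id} preserve the half-space, so they are admissible for $\tilde u$. In the new coordinates, after rescaling $B_r$ to $B_1$, the energy differs from $\int|\Delta\tilde u|^2$ by a quadratic form of second order whose coefficients are $O(r)$ in $C^1$. The first variations of this form are $O(r)\|\chi\|_{C^4}[w]_0^2$. Hence $\tilde u$ satisfies \eqref{eq:id} for all $\tau$ below a fixed number, with $Ce^\tau$ in place of $C\Lambda e^{2\tau}$.

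\emph{Step 3) Blow-ups at the boundary.} Consider maps $u^n=a_nu(r_n\cdot)$, written in such coordinates at points $x_n\in\pa\Omega$, where $a_n>0$ and $r_n\to0$. Assume that they are bounded in $L^2_\loc(\R^N)$. By Lemma \ref{lem:energy}, a subsequence converges weakly in $H^2_\loc$ to a map $v$ which vanishes for $x_N<0$. The convergence is strong away from $\{x_N=0\}$, by Lemma \ref{lem:comp}. Near this hyperplane we use Lemma \ref{lem:energy} on balls of radius comparable to a small number $s$, and then the Poincar\'e inequality in the variable $x_N$:
\[
\limsup_n\int_{B_R\cap\{|x_N|<s\}}|D^2u^n|^2\le\frac C{s^4}\int_{B_{R+1}\cap\{|x_N|<4s\}}|v|^2\le C\int_{B_{R+2}\cap\{|x_N|<4s\}}|D^2v|^2.
\]
The last term tends to $0$ with $s$, so $u^n\to v$ strongly in $H^2_\loc(\R^N)$. The corresponding rescalings of $\tilde u$ have the same strong limit. By Step 2 and a diagonal argument, the family $\cG_+$ of all such limits is stationary.

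\emph{Step 4) Growth at the boundary.} We claim that
\begin{equation}\label{eq:bd}
\|u(x+\cdot)\|_r\le Cr^{1+\alpha_N}\qquad\text{for }x\in\pa\Omega,\ r\le1.
\end{equation}
Suppose first that this fails with $\bar d$ in place of $1+\alpha_N$. Choosing the radii as in the proof of \eqref{eq:claim}, we find $v\in\cG_+$ with $\|v\|_1=1$ and $\|v\|_R\le R^{\bar d}$ for $R\ge1$. Since $v$ vanishes in a half-space, it is not affine. Lemma \ref{lem:down} then gives an element of $\cG_+$ which is nonzero on more than half of $\Sph$. This is impossible.

Thus \eqref{eq:bd} holds for $N\ge3$, and for $N=2$ it holds with every exponent less than $2$. In the latter case a fixed dilation of $\tilde u$ satisfies the assumptions of Lemma \ref{lem:plane}. Indeed, (i) follows from this growth and Lemma \ref{lem:energy}, (ii) from Step 2, and (iii) from the fact that $\tilde u$ vanishes in a half-plane. So \eqref{eq:bd} holds for $N=2$ too.

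Finally, let $x\in\Omega$ and $\delta=\dist(x,\pa\Omega)$. By \eqref{eq:bd}, $\|u(x+\cdot)\|_\delta\le C\delta^{1+\alpha_N}$. Theorem \ref{thm:local}, applied in $B_\delta(x)$, shows that in $B_{\delta/2}(x)$
\[
|u|\le C\delta^{1+\alpha_N},\qquad|\nabla u|\le C\delta^{\alpha_N},\qquad[\nabla u]_{C^{0,\alpha_N}}\le C.
\]
These bounds imply that $u\in C^{1,\alpha_N}(\R^N)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $u$ minimize \eqref{eq:ct}. We have just seen that $u\in C^1(\R^N)$. The sets $\omega_i\subset\Omega$ are therefore open and nonempty. They are pairwise disjoint, as in the proof of Theorem \ref{thm:local}.

By Hedberg's theorem \cite[Theorem 9.1.3]{AH}, a function in $H^2(\R^N)\cap C^1(\R^N)$ which vanishes together with its gradient outside an open set $\omega$ belongs to $H^2_0(\omega)$. Hence $u_i\in H^2_0(\omega_i)$, and
\[
c\le\sum_i\Gamma(\omega_i)\le\int_\Omega|\Delta u|^2=\tilde c\le c.
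\]
So $(\omega_1,\dots,\omega_k)$ is optimal and $c=\tilde c$. Conversely, normalized first eigenfunctions of any optimal partition form a minimizer of \eqref{eq:ct}, and Theorem \ref{thm:main} applies to them.
\end{proof}

\begin{remark}\label{rem:open}
We do not know whether minimizers are $C^{1,1}$ when $N\ge3$. Lemma \ref{lem:sphere} shows, in every dimension, that homogeneous minimizers with two nonzero components have degree at least $2$. The restriction to $\alpha_N$ comes from Step 2 of Lemma \ref{lem:down}: for $d>1+\alpha_N$ the form $K$ is negative on constants, and the argument no longer produces a homogeneous blow-down.
\end{remark}

\end{document}
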